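\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cC{\mathcal C}

\begin{document}
\title{Mass--Radius Spirals and Nested Shells\\ for the Einstein--Vlasov System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ansatz for the distribution function of a collisionless gas determines a one-parameter family of static, spherically symmetric solutions of the Einstein--Vlasov system. Andr\'easson and Rein conjectured that the family traces a spiral in the mass--radius diagram, and proved this for isotropic matter. We treat the standard anisotropic ansatz, with or without a cut-off in angular momentum. The mass and the cut-off energy always trace a spiral. So do the mass and the radius, unless the radius jumps at arbitrarily large redshift. We exclude such jumps for small cut-offs and, for every cut-off, for a dense set of ansatz functions.

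With a positive cut-off the spiral is algebraic rather than logarithmic, and the matter separates into nested shells. We prove that the number of shells is asymptotic to a multiple of an explicit power of the central redshift.
\end{abstract}

\tableofcontents

\section{Introduction}

Static, spherically symmetric solutions of the Einstein--Vlasov system are the basic relativistic models of star clusters in equilibrium; see \cite{A11} for a survey. They are obtained by prescribing the distribution function $f$ in terms of the particle energy $E$ and the squared angular momentum $L$. Throughout this paper,
\begin{equation}\label{eq:ansatz}
f=\phi\Big(1-\frac E{E_0}\Big)(L-L_0)_+^{\,l},\qquad
L_0\ge0,\quad l>-\tfrac12,
\end{equation}
where $\phi(\eta)=0$ for $\eta\le0$ and
\[
\phi(\eta)=\eta^k\phi_0(\eta)\quad\text{for }\eta>0,\qquad
0\le k<l+\tfrac32,\quad 0<\phi_0\in C^\infty([0,1]).
\]
This class includes the polytropes and the King model. The upper bound on $k$ is the usual condition for finite radius \cite{RR13}. The matter is isotropic when $l=L_0=0$.

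For fixed $\phi,l,L_0$ there is one solution with a regular centre for each $\kappa>0$, where $e^\kappa=E_0(1+z_c)$ and $z_c$ is the central redshift \cite{R94,R99,RR13}. Its mass $M$, outer radius $R$ and cut-off energy $E_0$ are functions of $\kappa$. We are interested in their behaviour as $\kappa\to\infty$.

For perfect fluids with an asymptotically linear equation of state, Makino \cite{M00} proved that $(R,M)$ winds into a limit point along a logarithmic spiral; see also \cite{HRU}. The turning points of this curve govern the radial stability of the star \cite{HL}. Andr\'easson and Rein \cite{AR} deduced the existence of the spiral for isotropic Vlasov matter, observed it numerically for anisotropic matter, and conjectured that it is always present. Fj\"allborg, Heinzle and Uggla \cite{FHU} formulated the anisotropic equations with $L_0=0$ as an autonomous dynamical system. Had\v zi\'c, Lin and Rein \cite{HLR} described isotropic solutions of large redshift in order to prove their instability, and Ramming and Rein \cite{RR17} established spirals in a Newtonian setting.

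The case $L_0>0$ is of a different nature and, to our knowledge, has remained open. There is now a vacuum region around the centre. Andr\'easson \cite{A07} showed that the innermost layer of matter can be made arbitrarily thin, with compactness $2m/r$ approaching $8/9$. The computations in \cite{AR} show many further peaks of the density outside this layer, some of them separated by vacuum. Nested shells of massless particles can be built by choosing a separate ansatz for each shell \cite{A21}, but we know of no proof that a single ansatz produces arbitrarily many.

\begin{defn}\label{def:spiral}
A continuous plane curve $\gamma(\kappa)$ \emph{spirals into} $\gamma_*$, with amplitude $\varrho$ and phase $\Theta$, if for large $\kappa$
\[
\gamma(\kappa)=\gamma_*+\varrho(\kappa)\,B\begin{pmatrix}\cos\Theta(\kappa)\\ \sin\Theta(\kappa)\end{pmatrix},
\]
where $B$ is a constant invertible matrix, $\varrho>0$ and $\Theta$ are continuous, $\varrho\to0$ and $\Theta\to\infty$.
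\end{defn}

A $C^1$ local diffeomorphism preserves this property, and changes $\log\varrho$ and $\Theta$ by $o(1)$. By a \emph{shell} we mean a connected component of the set where the density is positive.

\medskip\noindent
\textbf{Theorems \ref{thm:spiral} and \ref{thm:shells}.} \textit{Let $L_0>0$. As $\kappa\to\infty$, the curve $(M,E_0)$ spirals into a point. Its amplitude and phase, and the number $N$ of shells, satisfy
\[
\varrho\sim e^{-\kappa},\qquad \Theta\sim c_1e^{\kappa/(k+l+3)},\qquad N\sim c_2e^{\kappa/(k+l+3)}
\]
with positive constants $c_1,c_2$.}

\medskip
Thus the amplitude decays like $\Theta^{-(k+l+3)}$. When $L_0=0$ we obtain a logarithmic spiral for every $l$ (Theorem~\ref{thm:zero}); that part follows Makino's argument.

The radius requires more care than $E_0$, because it jumps whenever a new shell is born outside all the others. This is the only possible obstruction to the conjecture.

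\medskip\noindent
\textbf{Theorem \ref{thm:radius}.} \textit{For every ansatz \eqref{eq:ansatz}, either $(R,M)$ spirals into a point or $R$ is discontinuous at arbitrarily large values of $\kappa$. The first alternative holds if $L_0\ge0$ is sufficiently small. For every $L_0$, it holds for a dense set of functions $\phi_0$.}

\medskip
We have not decided whether the second alternative occurs for some exceptional ansatz.

The proofs match two limits. Away from the centre, the solutions converge to one with a conical singularity. After rescaling at the centre they converge to a configuration of massless particles which is asymptotic to the same cone. For $L_0=0$ the cone is a hyperbolic focus of an autonomous system. For $L_0>0$ it is a cluster of photons on circular orbits, a limiting case of Einstein's model \cite{E39} with $2m/r=2/3$. The frequency of oscillation about it is unbounded as $r\to0$, so there is no limiting linearisation, and the inner limit is an infinite sequence of infinitely thin shells.

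We deal with this by writing the field equations as a damped oscillator in the variable $\log r$. The oscillator is a ball bouncing on an elastic floor which gradually softens, and each contact with the floor is a shell. The classical averaging method \cite[\S52]{Arn} suggests that its action decays like $r^{-2}$. We prove this uniformly, from hard bounces down to arbitrarily small vibrations. Both the amplitude of the spiral and the number of bounces follow from this one law.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} reduces the field equations to a planar system and studies its solutions at large radius. In Section~\ref{sec:singular} we construct the singular solution for $L_0>0$, and in Section~\ref{sec:passage} we prove the decay law for the action. Section~\ref{sec:shells} identifies the inner limit and carries out the matching. The case $L_0=0$ occupies Section~\ref{sec:zero}, and the radius is treated in Section~\ref{sec:radius}.

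\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may depend on the ansatz but not on the solution. We write $f\asymp g$ if $cg\le f\le Cg$, and put
\[
q=k+l+\tfrac32>1,\qquad D=q+\tfrac32=k+l+3.
\]

\subsection{The static equations}

The metric is $-e^{2\mu}(dx^0)^2+A^{-1}dr^2+r^2g_{S^2}$, with $A=1-2m/r$ and $\mu(\infty)=0$. A particle with radial momentum $w$ has energy $E=e^\mu\varepsilon$, where $\varepsilon^2=1+w^2+L/r^2$. The density and the radial pressure are
\[
\rho=\frac\pi{r^2}\int_\R\int_0^\infty\varepsilon f\,dL\,dw,\qquad
p=\frac\pi{r^2}\int_\R\int_0^\infty\frac{w^2}\varepsilon f\,dL\,dw.
\]
In terms of $y=\log E_0-\mu$, the Einstein--Vlasov system reduces to
\begin{equation}\label{eq:field}
\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{dy}{dr}=-\frac{m+4\pi r^3p}{r^2A};
\end{equation}
see \cite{R94,R99,RR13}. The regular solution with parameter $\kappa$ has $m(0)=0$ and $y(0)=\kappa$, and then $E_0=e^{y(\infty)}$. Define
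\[
\chi=y-\tfrac12\log\Big(1+\frac{L_0}{r^2}\Big),\qquad
\Lambda=\frac{(r^2+L_0)^{l+2}}{r^2},\qquad \sigma=\frac{L_0}{r^2+L_0}.
\]
Let $P(\chi)=0$ for $\chi\le0$. For $\chi>0$, with $c_l=\int_{-1}^1(1-s^2)^l\,ds$, let
\begin{equation}\label{eq:P}
P(\chi)=\frac{16\pi^2c_l}{2l+3}\,e^{(2l+4)\chi}\int_{e^{-\chi}}^1\phi(1-\xi)\,(\xi^2-e^{-2\chi})^{l+3/2}\,d\xi .
\end{equation}

\begin{lemma}\label{lem:P}
We have $8\pi r^2p=\Lambda P(\chi)$ and $8\pi r^2\rho=\Lambda(P'-P)(\chi)$. Moreover $P=\chi_+^{q+1}P_0(\chi)$, where $P_0$ is smooth and positive on $[0,\infty)$, and
\[
(2l+4)P\le P'\le C(1+P).
\]
\end{lemma}

\begin{proof}
Use $\varepsilon$ in place of $L$ as a variable, integrate in $w$, and put $\varepsilon=s\sqrt{1+L_0/r^2}$. This gives
\begin{align*}
8\pi r^2p&=\frac{16\pi^2c_l}{2l+3}\,\Lambda\int_1^{e^\chi}\phi(1-se^{-\chi})(s^2-1)^{l+3/2}\,ds,\\
8\pi r^2\rho&=16\pi^2c_l\,\Lambda\int_1^{e^\chi}\phi(1-se^{-\chi})\,s^2(s^2-1)^{l+1/2}\,ds.
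\end{align*}
The two identities follow on setting $s=\xi e^\chi$ and differentiating \eqref{eq:P}. The inequalities follow by comparing the integrands, separately on $s\le2$ and $s\ge2$ for the upper bound. The substitution $s=e^{s'\chi}$, $0\le s'\le1$, extracts the factor $\chi^{q+1}$.
\end{proof}

In particular $P\in C^2(\R)$, and the shells are the components of $\{\chi>0\}$.

\subsection{A planar system}

Let $t=\log r$, and denote $d/dt$ by a dot. Set $\Pi=\Lambda P(\chi)$, $U(t,\chi)=\log(1+\Pi)$ and $v=-\dot y$. Then \eqref{eq:field} becomes
\begin{equation}\label{eq:chiA}
\dot\chi=\sigma-v,\qquad \dot A=1-A-\Lambda(P'-P),\qquad 1+2v=\frac{1+\Pi}A .
\end{equation}
Differentiating the logarithm of the last relation gives the equivalent $C^1$ system
\begin{equation}\label{eq:system}
\dot\chi=\sigma-v,\qquad \frac{2\dot v}{1+2v}=(1+\sigma+v)U_\chi+U_t-2v .
\end{equation}
We shall use the functions
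\[
\Phi(v)=\frac23\log\frac{1+2v}{2+v},\qquad
K(v)=\int_1^v(s-1)\Phi'(s)\,ds=\log\frac{(2+v)^2}{3(1+2v)},
\]
together with $Z=(1-\sigma)U_\chi-U_t$ and $\cL=K(v)+U-\frac23(y+t)$. The combination $K+U$ is, up to normalisation, the logarithm of the quantity used by Karageorgis and Stalker \cite{KS} to bound $2m/r$.

\begin{lemma}\label{lem:lyap}
We have $Z\ge 2\Pi/(1+\Pi)$, and along solutions
\begin{equation}\label{eq:lyap}
\dot\Phi=U_\chi-\frac{Z+2v}{2+v},\qquad
\dot\cL=-\frac{1+2v}{2+v}\,Z-\frac{4(v-1)^2}{3(2+v)}\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\dot\Lambda/\Lambda=(2l+4)(1-\sigma)-2$, we have
\[
(1+\Pi)Z=(1-\sigma)\Lambda\big(P'-(2l+4)P\big)+2\Pi\ge2\Pi .
\]
The right-hand side of the second equation in \eqref{eq:system} equals $(2+v)U_\chi-Z-2v$, which gives $\dot\Phi$. Now add $\dot K=(v-1)\dot\Phi$, $\dot U=(1-v)U_\chi-Z$ and $-\frac23(1-v)$.
\end{proof}

\subsection{The exterior region}

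\begin{prop}\label{prop:exterior}
A solution with $m>0$ at $t=T$ exists for all $t\ge T$, and $y$ eventually becomes negative. The map $\cF_T$ which sends $(\chi,v)(T)$ to $(M,E_0)$ is a $C^1$ local diffeomorphism.
\end{prop}

\begin{proof}
As $m$ is non-decreasing, $v>0$ and $y$ decreases. By \eqref{eq:lyap}, $K(v)$ grows at most linearly. Hence $v$ and $\chi$ are bounded on bounded intervals, and the solution is global.

For the sign of $y$ we argue as in \cite{RR13}. Suppose that $y>0$ for all $t\ge T$. Integrating $-dy/dr\ge c/r^2$ gives $y\ge c/r$, so $\chi\ge y/2$ for large $r$. Integrating the density over $[r/2,r]$ then gives $m\ge cr^{2l+3}y^q$. Thus $-dy/dr\ge cr^{2l+1}y^q$, whence $y^{1-q}\ge cr^{2l+2}$ for large $r$. This contradicts $y\ge c/r$, because $q-1<2l+2$.

Choose $T'$ with $y(T')<0$. All nearby solutions are vacuum for $t\ge T'$, so $(M,E_0)=(m,e^y\sqrt A)|_{t=T'}$. These are coordinates on the phase plane near the given point, and the flow from $T$ to $T'$ is a $C^1$ local diffeomorphism.
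\end{proof}

Let $V_M(r)=(1-2M/r)(1+L_0/r^2)$ be the effective potential of the Schwarzschild metric.

\begin{lemma}\label{lem:zeros}
The function $\chi$ is $C^3$, and its zeros in the region $m>0$ have order at most three. The outer radius is
\begin{equation}\label{eq:R}
R=\sup\{r>0: V_M(r)<E_0^2\}.
\end{equation}
\end{lemma}

\begin{proof}
The regularity is clear from \eqref{eq:system}. Since $P$, $P'$ and $P''$ vanish at $0$, the $3$-jet of $\chi$ at a zero is that of the vacuum solution with the same data. The latter is $\frac12\log(E^2/V_m)$ with constant $m$ and $E$, and $V_m-E^2$ is a non-zero polynomial of degree at most three in $1/r$.

At $r=R$ the order is odd, since $\chi\le0$ to the right and $\chi$ takes positive values arbitrarily close to the left. Hence $V_M-E_0^2$ changes sign at $R$ and is non-negative beyond it.
\end{proof}

\section{The singular solution}\label{sec:singular}

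In this section and the next two, $L_0>0$. Write the second equation in \eqref{eq:system} as $b\dot v=G$, where
\[
b(t,v)=\frac9{(1+2v)(1+\sigma+v)},\qquad
G(t,\chi,v)=\frac92\Big(U_\chi+\frac{U_t-2v}{1+\sigma+v}\Big).
\]
Define
\[
a(t)=(\alpha e^{2t})^{1/q},\qquad \alpha=\frac{2}{3(q+1)P_0(0)L_0^{l+2}},\qquad \nu=\min\{1,2(q-1)\}.
\]
When $r$, $\chi$, $\Pi$ and $v-1$ are small, the leading terms of the system are
\[
\ddot\chi+2\dot\chi=3-3(\chi/a)_+^q .
\]
This is the bouncing ball of the introduction. Its position of rest is $\chi=a$.

\subsection{The model oscillator}

Let
\[
W(X)=3\int_0^X\big((1+s)_+^q-1\big)\,ds,\qquad h_1=W(-1)=\frac{3q}{q+1},
\]
and let $I(h)$ be the area of $\{\frac12Y^2+W(X)\le h\}$. The function $W$ is convex and $C^2$. It has a non-degenerate minimum at $0$, is affine with slope $-3$ for $X\le-1$, and grows like $X^{q+1}$ as $X\to\infty$. Consequently
\begin{equation}\label{eq:Iasymp}
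I(h)\sim\frac{2\pi h}{\sqrt{3q}}\quad(h\to0),\qquad I(h)\sim\tfrac29(2h)^{3/2}\quad(h\to\infty).
\end{equation}
Use $\zeta=\operatorname{sgn}(X)\sqrt{2W}$ as a coordinate, and regard $\omega=d\zeta/dX=|W'|/\sqrt{2W}$ and $\tau=XW'/W$ as functions of $\zeta$. Then $\tau\asymp1$ and $\omega\ge c(1+W)^{-1/2}$, with $\omega\asymp(1+W)^{-1/2}$ for $X\le0$.

Call a positive function $\varphi(s)$ \emph{tame} if $|s\varphi'|\le C\varphi$. For such a function $\varphi((1+\epsilon)s)=(1+O(\epsilon))\varphi(s)$ uniformly in $s$. Both $\omega$ and $\tau$ are tame, because $WW''/W'^2$ is bounded and
\[
\zeta\partial_\zeta\log\omega=\frac{2WW''}{W'^2}-1,\qquad
\zeta\partial_\zeta\log\tau=\frac{2WW''}{W'^2}+\frac2\tau-2.
\]

On an orbit of $X'=Y$, $Y'=-W'(X)$ with energy $h$, write $(\zeta,Y)=\sqrt{2h}\,(\cos\theta,-\sin\theta)$. Then $\theta'=\omega$, so the period is
\begin{equation}\label{eq:period}
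I'(h)=\int_0^{2\pi}\frac{d\theta}{\omega(\sqrt{2h}\cos\theta)}\asymp(1+h)^{1/2}.
\end{equation}
In particular $I'$ and $I$ are tame, and $I\asymp hI'$. Since $\oint Y\,dX=I$ and $(XY)'=Y^2-XW'$, the time averages over the orbit satisfy
\begin{equation}\label{eq:virial}
\langle Y^2\rangle=\langle XW'\rangle=\frac I{I'},\qquad \langle W\rangle=h-\frac I{2I'} .
\end{equation}

\subsection{Energy relative to a reference curve}

\begin{defn}
A \emph{reference curve} is a $C^2$ function $\bar\chi(t)$, defined for sufficiently negative $t$, such that as $t\to-\infty$
\[
\bar\chi=a\big(1+O(a^{\nu/2})\big),\qquad
\dot{\bar\chi}=\tfrac2q\,a\big(1+O(a^{\nu/2})\big),\qquad
\ddot{\bar\chi}=O(a^{\nu/2}).
\]
We put $\bar v=\sigma-\dot{\bar\chi}$, and call $\mathfrak e=b(t,\bar v)\dot{\bar v}-G(t,\bar\chi,\bar v)$ its \emph{residual}.
\end{defn}

Since $r^2=O(a^q)$, we have $\bar v=1+O(a)$ and $\dot{\bar v}=O(a^{\nu/2})$. Introduce the variables
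\[
x=\chi-\bar\chi,\qquad X=x/\bar\chi,\qquad u=\bar v-v,
\]
so that $\dot x=u$ along solutions. Define the restoring force $S(t,x)=G(t,\bar\chi+x,\bar v)-G(t,\bar\chi,\bar v)$, and
\[
\cW(t,x)=\int_0^xS(t,s)\,ds,\qquad \cK(t,u)=\int_0^ub(t,\bar v-s)\,s\,ds,\qquad
\cE=\cK+\cW,\qquad \delta=\sqrt{a+\cE}.
\]
We work in the region $\cN=\{a+|u|+|\chi|+\Pi<\epsilon_0\}$, where $\epsilon_0$ is small and fixed.

\begin{lemma}\label{lem:energy}
In $\cN$ we have $\cE\asymp u^2+aW(X)$ and $u^2+|\chi|+\Pi\le C\delta^2$. Moreover:
\begin{enumerate}
\item[(i)] $b=1+O(\delta^\nu)$, $\cK=\frac12u^2(1+O(\delta^\nu))$ and $\partial_t\cK=O(\delta^\nu u^2)$;
\item[(ii)] $S=W'(X)(1+O(\delta^\nu))$, $\cW=\bar\chi W(X)(1+O(\delta^\nu))$ and
$\partial_t\cW=\frac2q\bar\chi(W-XW')+O(\delta^\nu\cW)$;
\item[(iii)] along solutions, $b\dot u=-S-(2+O(\delta^\nu))u+\mathfrak e$, and
\begin{equation}\label{eq:Edot}
\dot\cE=-2u^2+\tfrac2q\bar\chi\,(W-XW')+O(\delta^\nu\cE)+\mathfrak eu.
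\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the estimates with $\delta^\nu$ replaced by $\epsilon=a^{\nu/2}+|u|+|\chi|+\Pi$. Part (i) is immediate.

For (ii), Lemma~\ref{lem:P} gives $S=g(t,X)(1+X)_+^q-g(t,0)$, where for $\chi=\bar\chi(1+X)>0$
\[
g=\frac92\,\frac{\Lambda\bar\chi^q}{1+\Pi}\Big((q+1)P_0+\chi P_0'+\frac{\dot\Lambda}{\Lambda}\,\frac{\chi P_0}{1+\sigma+\bar v}\Big).
\]
The factor $\frac92(q+1)P_0(0)\Lambda\bar\chi^q$ is $3+O(a^{\nu/2})$, and its derivative is $O(a^{\nu/2})$. Let $\mathcal D_1=\partial_t$ at fixed $X$ and $\mathcal D_2=(1+X)\partial_X$. Each of $\mathcal D_1$, $\mathcal D_2$ and $\mathcal D_1\mathcal D_2$ sends $\chi$ to $O(\chi)$ and $\Pi$ to $O(\Pi)$. Hence $g-3$, $\mathcal D_1g$, $\mathcal D_2g$ and $\mathcal D_1\mathcal D_2g$ are $O(\epsilon)$, uniformly on the part of the segment from $0$ to $X$ where $\chi>0$. Now write
\[
S=\tfrac13g(t,0)W'(X)+\big(g(t,X)-g(t,0)\big)(1+X)_+^q .
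\]
Since $\min\{1,|X|\}(1+X)_+^q\le C|W'(X)|$, we obtain $S=W'(1+O(\epsilon))$ and $\mathcal D_1S=O(\epsilon|W'|)$. Integrating, $\cW=\bar\chi\widetilde W(t,X)$ with $\widetilde W=W(1+O(\epsilon))$ and $\mathcal D_1\widetilde W=O(\epsilon W)$. At fixed $x$,
\[
\partial_t\cW=\dot{\bar\chi}(\widetilde W-XS)+\bar\chi\,\mathcal D_1\widetilde W,
\]
and (ii) follows because $XW'\asymp W$.

For (iii), subtracting the equations for $v$ and $\bar v$ gives
\[
b(t,v)\dot u=-S-\big(G(t,\chi,v)-G(t,\chi,\bar v)\big)+\big(b(t,v)-b(t,\bar v)\big)\dot{\bar v}+\mathfrak e .
\]
Here $G_v=-\frac92(2+2\sigma+U_t)/(1+\sigma+v)^2=-2+O(\epsilon)$. This proves the first formula. In $\dot\cE$ the terms $Su$ cancel exactly, which leaves \eqref{eq:Edot}.

Finally, for small $\epsilon_0$ we get $\cE\asymp u^2+aW$. Since $|\chi|+\Pi\le Ca(1+W)$, it follows that $u^2+|\chi|+\Pi\le C\delta^2$ and $\epsilon\le C\delta^\nu$.
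\end{proof}

In particular, for small $\delta_0$, a solution cannot leave $\cN$ while $\delta\le\delta_0$.

\begin{prop}\label{prop:singular}
There is a solution $(\chi_*,v_*)$ of \eqref{eq:system} on $\R$ such that $\chi_*$ is a reference curve. It has finite radius, and $2m/r\to2/3$ as $r\to0$.
\end{prop}

\begin{proof}
Try $\bar\chi=a(1+\beta a)$ with constant $\beta$. The residual is a smooth function of $(a,r^2)$ near the origin, of the form
\[
\mathfrak e=(\beta_0-3q\beta)a+O(a^2+r^2),
\]
with $\beta_0$ independent of $\beta$. Taking $\beta=\beta_0/3q$ gives $\mathfrak e=O(a^{1+\nu/2})$.

Consider the solution with $x=u=0$ at $t=-j$. As long as $|X|\le\frac12$ and $\delta\le\delta_0$, we have $XW'-W\ge cW$, so \eqref{eq:Edot} yields $\dot\cE\le Ca^{1+\nu/2}\sqrt\cE$. As $a$ is an increasing exponential,
\[
\sqrt\cE\le Ca^{1+\nu/2},\qquad |u|\le Ca^{1+\nu/2},\qquad |X|\le Ca^{(1+\nu)/2}.
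\]
By continuity these bounds hold on $[-j,T]$, with $T$ independent of $j$. A subsequence converges as $j\to\infty$ to a solution on $(-\infty,T]$ with the same bounds. Lemma~\ref{lem:energy}(iii) gives $\dot u=O(a^{(1+\nu)/2})$, so this solution is itself a reference curve. Finally $A=(1+\Pi)/(1+2v)\to\frac13$, and Proposition~\ref{prop:exterior} applies.
\end{proof}

From now on the reference curve is any solution $\chi_*$ with these properties, so that $\mathfrak e=0$. We denote its mass and cut-off energy by $M_*$ and $E_*$.

\section{Passage along the singular solution}\label{sec:passage}

For a solution in $\cN$ other than $\chi_*$ we have $\cE>0$. Define the \emph{action} $J$ and a continuous angle $\theta$ by
\begin{gather*}
h=\cE/\chi_*,\qquad J=\chi_*^{3/2}I(h),\\
(\xi_1,\xi_2)=\big(\operatorname{sgn}(x)\sqrt{2\cW},\ \operatorname{sgn}(u)\sqrt{2\cK}\big)=\sqrt{2\cE}\,(\cos\theta,-\sin\theta).
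\end{gather*}
Since $G$ is smooth where $\chi>0$, the $\xi_i$ are $C^1$ coordinates, and they are $C^1$ in $t$. A \emph{turn} is an interval on which $\theta$ increases from one multiple of $2\pi$ to the next.

\begin{prop}\label{prop:passage}
Suppose that a solution other than $\chi_*$ lies in $\cN$ at a time $t_0\le T$, and that $\epsilon=\delta(t_0)+a(T)^{1/2}$ is sufficiently small. Then on $[t_0,T]$ it remains in $\cN$, with $\delta\le C\epsilon$ and $\dot\theta>0$, and the following hold.
\begin{enumerate}
\item[(i)] $e^{2t}J(t)=(1+O(\epsilon^\nu))\,e^{2t_0}J(t_0)$.
\item[(ii)] For $t'\le t''$,
\[
\frac{\theta(t'')-\theta(t')}{2\pi}=(1+O(\epsilon^\nu))\int_{t'}^{t''}\frac{dt}{a^{1/2}I'(h)}+O(1).
\]
\item[(iii)] Within a turn, the set $\{\chi\le0\}$ is empty or connected. It contains an open interval if $h>(1+C\epsilon^\nu)h_1$ during the turn, and is empty if $h<(1-C\epsilon^\nu)h_1$.
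\end{enumerate}
The constants do not depend on $t_0$ or $T$.
\end{prop}

\begin{proof}
We work at first on an interval where $\delta\le\delta_0$.

\emph{The angular speed.} Since $S=\xi_1\partial_x\xi_1$ and $bu=\xi_2\partial_u\xi_2$, Lemma~\ref{lem:energy} gives
\[
\dot\xi_1=\Omega\xi_2+O(|\xi_1|),\qquad \dot\xi_2=-\Omega\xi_1+O(|\xi_2|),\qquad \Omega=\frac{\partial_x\xi_1\,\partial_u\xi_2}b .
\]
Hence $\dot\theta=\Omega+O(1)$. The same lemma gives
\[
\Omega=\chi_*^{-1/2}\omega(\zeta)(1+O(\delta^\nu)),\qquad \zeta=\sqrt{2h}\cos\theta\,(1+O(\delta^\nu)).
\]
In particular $\Omega\ge c/\delta$. Using \eqref{eq:Edot} and the tameness of $\omega$ and $\tau$, we find
\begin{align}
\dot\theta&=\chi_*^{-1/2}\,\omega(\sqrt{2h}\cos\theta)\,(1+O(\delta^\nu))\ge c/\delta,\label{eq:thetadot}\\
\frac d{dt}\log\cE&=-4\sin^2\theta+\frac2q\big(1-\tau(\sqrt{2h}\cos\theta)\big)\cos^2\theta+O(\delta^\nu).\label{eq:logE}
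\end{align}

\emph{One turn.} The logarithms of $\cE$, $\chi_*$, $h$, $\delta$ and $J$ have bounded derivatives. By \eqref{eq:thetadot}, a turn or part of a turn lasts a time $O(\delta)$, during which these quantities change by factors $1+O(\delta)$. By tameness we may freeze $h$ and $\chi_*$ in \eqref{eq:thetadot} and \eqref{eq:logE} without changing the size of the errors. By \eqref{eq:period}, a turn therefore has duration
\begin{equation}\label{eq:duration}
\Delta t=a^{1/2}I'(h)(1+O(\delta^\nu)).
\end{equation}
Integrate \eqref{eq:logE} over the turn, with $\theta$ as the variable. Up to $O(\delta^\nu)$, its mean is the corresponding mean over the model orbit, which by \eqref{eq:virial} is
\[
-\frac{2\langle Y^2\rangle}h+\frac2q\,\frac{\langle W-XW'\rangle}h=\frac2q-\Big(2+\frac3q\Big)\frac I{hI'} .
\]
The function $I/(hI')$ is tame and comparable to $1$, and $\Delta\log\chi_*=(2/q+O(\delta^\nu))\Delta t$. It follows that $\Delta\log I(h)=-(2+3/q+O(\delta^\nu))\Delta t$, and so
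\[
\Delta\log J=(-2+O(\delta^\nu))\,\Delta t .
\]

\emph{Summation.} Adding the complete turns and the two incomplete ones at the ends gives
\begin{equation}\label{eq:sum}
\log\frac{e^{2t}J(t)}{e^{2t_0}J(t_0)}=O\Big(\int_{t_0}^t\delta^\nu\,dt+\max_{[t_0,t]}\delta\Big).
\end{equation}
For small $\delta_0$ this implies $J(t)\le CJ(t_0)e^{-(t-t_0)}$. By \eqref{eq:period} we have $J\asymp\cE\delta$, so $c\,\cE^{3/2}\le J\le C\delta^3$. Therefore
\[
\delta(t)\le C\delta(t_0)e^{-(t-t_0)/3}+a(t)^{1/2}\le C\epsilon .
\]
If $C\epsilon<\delta_0$, the assumption $\delta\le\delta_0$ persists up to $T$. The same bound shows that the right-hand side of \eqref{eq:sum} is $O(\epsilon^\nu)$, which proves (i). Part (ii) follows by summing \eqref{eq:duration}.

\emph{Vacuum intervals.} During a turn, $x$ first decreases and then increases. Suppose that $X\le-1$ at two times in the turn. Since $\chi_*$ is almost constant, $X\le-\frac12$ in between. There $\ddot\chi=-W'(X)+O(\delta^\nu)>0$, so $\chi<0$ strictly between the two times. Thus $\{\chi\le0\}$ is connected. If it is non-empty, then $h\ge\cW/\chi_*\ge(1-C\delta^\nu)h_1$ at some point of the turn. Conversely, $\cW=\cE$ and $x<0$ when $\theta\equiv\pi$, so $h>(1+C\delta^\nu)h_1$ forces $X<-1$ at that time.
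\end{proof}

We also need the infinitesimal form of (i). For sufficiently negative $T$, use $\cF_T$ to regard $e^{2T}J(T)$ as a function of $\Delta=(M-M_*,E_0-E_*)$. By \eqref{eq:Iasymp} it equals $Q_T(\Delta)+o(|\Delta|^2)$, where $Q_T$ is a positive definite quadratic form. Apply (i) on $[T',T]$ and let $\Delta\to0$. This gives $Q_{T'}/Q_T=1+O(a(T)^{\nu/2})$ uniformly in $T'\le T$. Hence
\begin{equation}\label{eq:Q}
Q=\lim_{T\to-\infty}Q_T
\end{equation}
exists and is positive definite.

\section{Nested shells and the algebraic spiral}\label{sec:shells}

\subsection{The in-falling sequence of thin shells}

The regular solution is flat for $r\le r_1$, where
\begin{equation}\label{eq:r1}
r_1^2=L_0/(e^{2\kappa}-1),
\end{equation}
and $\chi=v=0$ at $r_1$. Let $F(A)=A(1-A)^2$, which increases on $[0,\frac13]$ and decreases on $[\frac13,1]$. Starting from $A_1^-=1$ and $s_1=1$, define
\[
A_j^+=\frac1{9A_j^-},\qquad F(A_{j+1}^-)=F(A_j^+)\ \text{ with }A_{j+1}^-\in(\tfrac13,1),\qquad
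s_{j+1}=s_j\,\frac{1-A_j^+}{1-A_{j+1}^-}.
\]
For $\frac13<A\le1$, the inequality $F(1/(9A))>F(A)$ is equivalent to $(3A-1)^3>0$. Hence $A_j^-$ decreases to $\frac13$.

\begin{lemma}\label{lem:thin}
Fix $j$. For large $\kappa$ the regular solution has a $j$th shell $t_j<t<t_j^+$, whose endpoints are simple zeros of $\chi$. As $\kappa\to\infty$,
\[
t_j^+-t_j\to0,\qquad e^{t_j}/r_1\to s_j,\qquad A(t_j)\to A_j^-,\qquad A(t_j^+)\to A_j^+ .
\]
\end{lemma}

The case $j=1$ corresponds to the result of \cite{A07}.

\begin{proof}
Assume inductively the statements about $t_j$, which are clear for $j=1$. Then $t_j\to-\infty$ and $v(t_j)\to v_j$, where $1+2v_j=1/A_j^-$. In particular $v_j<1$ and $K(v_j)>0$.

Note that $y+t=\chi+\frac12\log(r^2+L_0)$. On $[t_j,t_j+1]$, Lemma~\ref{lem:lyap} therefore bounds $K(v)+U$, and hence $v$ and $\Pi$. Since $\Lambda\to\infty$, it follows that $\chi_+\to0$ uniformly. As $(1-\sigma)\Lambda$ is bounded, so are $Z$ and the derivative of $K(v)+U$. Thus $K(v)+U\ge\frac12K(v_j)$ on an interval $[t_j,t_j+c]$ of fixed length.

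Let $\mathcal I$ be the initial part of this interval on which $\chi\ge0$. By \eqref{eq:lyap}, $\int_{\mathcal I}U_\chi\le C$ and $\int_{\mathcal I}|\dot\Phi|\le C$. Since $U\le C\chi U_\chi$ on $\mathcal I$, we get $\int_{\mathcal I}U\to0$. Also
\[
K(v)\le(v-1)\Phi=-\frac d{dt}(\chi\Phi)+\chi\dot\Phi+(\sigma-1)\Phi,
\]
so $\int_{\mathcal I}K(v)\to0$. Hence the length of $\mathcal I$ tends to zero, and $\mathcal I$ ends at a zero of $\chi$. At any zero in $\mathcal I$ we have $K(v)=K(v_j)+o(1)$, so these zeros are simple and $\mathcal I=[t_j,t_j^+]$. Moreover $v\ge\sigma$ at $t_j^+$. At a zero of $\chi$,
\[
K(v)=\log\frac{(1+3A)^2}{12A},
\]
which is invariant under $A\mapsto1/(9A)$. Therefore $A(t_j^+)\to A_j^+$.

In the vacuum interval that follows, $r(1-A)$ and $e^{2\chi}(r^2+L_0)F(A)$ are constant. The vacuum solution $\chi(t_j^++s)$ thus converges in $C^1_{\rm loc}$ to
\[
\tfrac12\log F(A_j^+)-\tfrac12\log F\big(1-(1-A_j^+)e^{-s}\big).
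\]
This function has simple zeros at $s=0$ and $s=\log(s_{j+1}/s_j)$, and is negative between them. The statements about $t_{j+1}$ follow.
\end{proof}

At $t_j$ we have $\cW=O(a)\to0$, $u\to1-v_j$ and $\cK\to\frac92K(v_j)$. For large $j$ and then large $\kappa$, the solution therefore lies in $\cN$ at $t_j$, with $\delta(t_j)$ as small as we please. By \eqref{eq:Iasymp},
\begin{equation}\label{eq:Gammaj}
\lim_{\kappa\to\infty}\frac{e^{2t_j}J(t_j)}{r_1^2}=\Gamma_j:=6\,s_j^2\,K(v_j)^{3/2}.
\end{equation}
Apply Proposition~\ref{prop:passage}(i) on $[t_j,t_{j'}]$ and let $\kappa\to\infty$. This shows that $\Gamma_{j'}/\Gamma_j=1+O(K(v_j)^{\nu/2})$ uniformly in $j'>j$. Hence $\Gamma_j$ converges to a number $\Gamma\in(0,\infty)$, which does not depend on the ansatz.

\subsection{Matching}

Define
\[
\Sigma=(\Gamma\alpha L_0)^{-1/(2D)}e^{\kappa/D},\qquad
\Psi(h')=\frac q{2D}\int_{h'}^\infty I(h)^{\frac1{2D}-1}\,dh .
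\]
By \eqref{eq:Iasymp}, and since $D>\frac32$, the integral converges for every $h'\ge0$.

\begin{thm}\label{thm:spiral}
Let $L_0>0$. As $\kappa\to\infty$ the regular solutions converge to $(\chi_*,v_*)$, locally uniformly on $r>0$. The curve $(M,E_0)$ spirals into $(M_*,E_*)$, with
\[
\varrho\sim e^{-\kappa},\qquad \Theta\sim2\pi\Psi(0)\,\Sigma .
\]
\end{thm}

\begin{proof}
Fix $j$ large and $T$ very negative, so that Proposition~\ref{prop:passage} applies on $[t_j,T]$ for all large $\kappa$. We write $f\approx g$ if $|f/g-1|$ can be made arbitrarily small, for all sufficiently large $\kappa$, by such a choice of $j$ and $T$. By \eqref{eq:r1}, \eqref{eq:Gammaj} and Proposition~\ref{prop:passage}(i),
\begin{equation}\label{eq:match}
e^{2t}J(t)\approx\Gamma L_0e^{-2\kappa}\qquad\text{uniformly on }[t_j,T].
\end{equation}
In particular the data at time $T$ converge to those of the singular solution, which proves the first assertion. It also shows that the solution in Proposition~\ref{prop:singular} is unique.

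By \eqref{eq:Q} and \eqref{eq:match}, $Q(\Delta)\approx\Gamma L_0e^{-2\kappa}$. Neither side depends on $j$ or $T$, so their ratio tends to $1$. Choose $B$ such that $Q(B\,\cdot)=\Gamma L_0|\cdot|^2$. Then $\varrho=|B^{-1}\Delta|\sim e^{-\kappa}$.

Since $e^{2t}=a^q/\alpha$, we can rewrite \eqref{eq:match} as $I(h)\approx(\Sigma^2a)^{-D}$. Thus $h\approx\hat h$, where $\hat h(t)$ is the decreasing function defined by $I(\hat h)=(\Sigma^2a)^{-D}$. It satisfies
\[
a^{-1/2}=\Sigma\,I(\hat h)^{1/(2D)},\qquad dt=-\frac q{2D}\,\frac{I'(\hat h)}{I(\hat h)}\,d\hat h .
\]
Proposition~\ref{prop:passage}(ii) now gives
\begin{equation}\label{eq:turns}
\frac{\theta(t'')-\theta(t')}{2\pi}+O(1)\approx\Sigma\,\big(\Psi(\hat h(t''))-\Psi(\hat h(t'))\big).
\end{equation}

Normalise the angle by $\theta(t_j)\in(-\pi,0)$, which is possible because $u(t_j)>0$. By Lemma~\ref{lem:thin}, $t_j$ is continuous in $\kappa$ for large $\kappa$, and hence so is $\theta(T)$. As $\kappa\to\infty$ we have $\hat h(t_j)\to\infty$ and $\hat h(T)\to0$, so $\theta(T)\approx2\pi\Psi(0)\Sigma$. The map from $(\xi_1,\xi_2)(T)$ to $B^{-1}\Delta$ is a $C^1$ local diffeomorphism fixing the origin. A continuous argument $\Theta$ of $B^{-1}\Delta$ therefore equals $\pm\theta(T)+O(1)$. Composing $B$ with a reflection if necessary, we obtain the result.
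\end{proof}

\begin{thm}\label{thm:shells}
Let $L_0>0$. The number of shells of the regular solution satisfies $N\sim\Psi(h_1)\,\Sigma$ as $\kappa\to\infty$. The same is true of the number of components of the support of $\rho$.
\end{thm}

\begin{proof}
Keep the notation of the preceding proof. There are $j-1$ shells before $t_j$.

For $t\ge T$ the matter lies in a fixed compact interval, since $y$ is eventually negative for the singular solution. On this interval $\chi\to\chi_*$ in $C^3$. By Lemma~\ref{lem:zeros}, $\chi_*$ has finitely many zeros there, and by Rolle's theorem $\chi$ has at most three zeros near each of them. So this region contributes $O(1)$ shells.

On $[t_j,T]$ we count vacuum intervals using Proposition~\ref{prop:passage}(iii). Note that $\chi>0$ at the ends of every turn. Given $\epsilon'>0$, choose $j$ and $T$ so that every turn with $\hat h>(1+\epsilon')h_1$ contains exactly one vacuum interval, of positive length, and no turn with $\hat h<(1-\epsilon')h_1$ meets $\{\chi\le0\}$. The remaining turns, including the incomplete ones, contain at most one each. By \eqref{eq:turns}, every limit point of $N/\Sigma$ lies between $\Psi((1+\epsilon')h_1)$ and $\Psi((1-\epsilon')h_1)$. The same count applies to the components of the support. Let $\epsilon'\to0$.
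\end{proof}

\section{The logarithmic spiral}\label{sec:zero}

In this section $L_0=0$, so that $\sigma=0$ and $\chi=y$. We adapt the argument of \cite{M00}. Put
\[
n=2l+4,\qquad v_0=\frac{l+1}{l+2}\in(\tfrac13,1),\qquad
\omega_0^2=v_0\big(n(1+2v_0)-2v_0\big)-\tfrac14(1+v_0)^2 .
\]
Since $n>3$, the first term in $\omega_0^2$ exceeds $1$, so we may take $\omega_0>0$.

\begin{thm}\label{thm:zero}
Let $L_0=0$. As $\kappa\to\infty$ the regular solutions converge, locally uniformly on $r>0$, to a singular solution of finite radius. The curve $(M,E_0)$ spirals into the corresponding point $(M_*,E_*)$, with
\[
\varrho\sim\exp\Big(-\frac{2l+3}{2l+2}\,\kappa\Big),\qquad \Theta=\frac{\omega_0}{v_0}\,\kappa+o(1).
\]
\end{thm}

\begin{proof}
Write $P(y)=e^{ny}H(y)$. Differentiating \eqref{eq:P}, and using
\[
e^{-y}\int_{e^{-y}}^1(\xi^2-e^{-2y})^{l-1/2}\,d\xi\le\frac1{2l+1},
\]
we see that $H-H_\infty$, $H'$ and $H''$ are $O(e^{-2y})$ as $y\to\infty$, for some $H_\infty>0$. Let $z=y+v_0t$ and $U_0(z)=\log(1+H_\infty e^{nz})$. On compact sets of the $(z,v)$-plane, \eqref{eq:system} differs by $O(e^{2v_0t})$ in $C^1$ from
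\begin{equation}\label{eq:aut}
\dot z=v_0-v,\qquad \frac{2\dot v}{1+2v}=(1+v_0+v)U_0'(z)-2v .
\end{equation}
This system has a unique equilibrium, at which $v=v_0$ and $U_0'=g_0:=2v_0/(1+2v_0)$. There $U_0''=g_0(n-g_0)$, and the eigenvalues are $\lambda=-\frac12(1+v_0)+i\omega_0$ and its conjugate. The function
\[
\int_{v_0}^v\frac{2(s-v_0)\,ds}{(1+2s)(1+v_0+s)}+U_0(z)-g_0z
\]
is proper and bounded below on $\{v>-\frac12\}$, because $0<g_0<n$. Its derivative along \eqref{eq:aut} is
\[
-(v-v_0)\Big(\frac{2v}{1+v_0+v}-g_0\Big),
\]
which is negative for $v\ne v_0$. By LaSalle's principle, every solution of \eqref{eq:aut} converges to the equilibrium.

Choose a complex linear coordinate $Y$, centred at the equilibrium, in which \eqref{eq:system} reads $\dot Y=\lambda Y+O(|Y|^2+e^{2v_0t})$. The solutions with $Y(-j)=0$ satisfy $|Y|\le Ce^{2v_0t}$ up to a fixed time. A subsequence converges to a singular solution $Y_*$ with the same bound. At the equilibrium $A=n/(n(1+2v_0)-2v_0)<1$, so Proposition~\ref{prop:exterior} applies to $Y_*$.

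The difference $\Xi=Y-Y_*$ satisfies $\dot\Xi=(\lambda+O(|\Xi|+e^{2v_0t}))\,\Xi$. If $|\Xi(t')|+e^{2v_0T}$ is small, then $\Xi$ decays exponentially on $[t',T]$, and integration gives
\begin{equation}\label{eq:focus}
e^{-\lambda T}\Xi(T)=e^{-\lambda t'}\Xi(t')\,\big(1+O(|\Xi(t')|+e^{2v_0T})\big).
\end{equation}
As for \eqref{eq:Q}, it follows that the linearisations of the maps $\Delta\mapsto e^{-\lambda T}\Xi(T)$ converge to an isomorphism $\ell:\R^2\to\mathbb C$ as $T\to-\infty$.

Now put $t_\kappa=-\kappa/v_0$, and rescale the regular solution by $\hat r=e^{-t_\kappa}r$, $\hat m=e^{-t_\kappa}m$ and $\hat y=y-\kappa$. The rescaled functions solve \eqref{eq:field} with zero initial data and with $8\pi\hat p=\hat r^{2l}e^{n\hat y}H(\kappa+\hat y)$. The kernels in the corresponding integral equations are bounded near $0$, since $2l+1>0$. By Gronwall's inequality, $Y(t_\kappa+s)$ converges locally uniformly to a solution $Y_\infty(s)$ of \eqref{eq:aut}. This solution is not constant, since $A\to1$ as $s\to-\infty$. The argument for \eqref{eq:focus} shows that $e^{-\lambda s}Y_\infty(s)\to c_0\ne0$ as $s\to\infty$.

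Apply \eqref{eq:focus} with $t'=t_\kappa+s$. Let $\kappa\to\infty$, and then $s\to\infty$ and $T\to-\infty$. We obtain $\ell(\Delta)=c_0e^{\lambda\kappa/v_0}(1+o(1))$, which is the assertion.
\end{proof}

\section{The mass--radius diagram}\label{sec:radius}

By \eqref{eq:R}, the radius is a function $\mathcal R(M,E_0)$ on $\{M>0,\ 0<E_0<1\}$. The critical points of $V_M$ are the roots of $Mr^2-L_0r+3ML_0$. If $12M^2<L_0$, they are a local maximum $r_-$ and a local minimum $r_+>r_-$, and they merge when $12M^2=L_0$. Let
\[
\cC=\big\{(M,E_c(M)):0<M\le\sqrt{L_0/12}\big\},\qquad E_c(M)^2=V_M(r_+).
\]
This is the curve of stable circular orbits with $L=L_0$, together with its endpoint. It is empty if $L_0=0$. The function $E_c$ is $C^1$ up to the endpoint, because $(E_c^2)'=(\partial_MV_M)(r_+)$.

\begin{prop}\label{prop:dichotomy}
If $(M_*,E_*)\notin\cC$, then $(R,M)$ spirals into a point, and its amplitude and phase have the same asymptotics as those of $(M,E_0)$. If $(M_*,E_*)\in\cC$, then $R$ is discontinuous at arbitrarily large $\kappa$.
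\end{prop}

\begin{proof}
Away from $\cC$, the number $\mathcal R$ is a simple root of $V_M-E_0^2$, and there is no larger root. So $\mathcal R$ is smooth, with $\partial\mathcal R/\partial E_0>0$, and $(M,E_0)\mapsto(\mathcal R,M)$ is a local diffeomorphism.

At a point of $\cC$ other than the endpoint we have $\mathcal R<r_-$, whereas $\mathcal R>r_+$ at all nearby points with $E_0>E_c(M)$. Suppose that $(M_*,E_*)\in\cC$. For arbitrarily large $\kappa$, the spiral has an arc in $\{M\le M_*\}$ joining a point directly above $(M_*,E_*)$ to a point directly below it. Along this arc $E_0-E_c(M)$ changes sign. So the arc contains a point of $\cC$ which is a limit of points of the arc lying above $\cC$. At this point $M<M_*$, since $\varrho>0$, and $R$ is discontinuous.
\end{proof}

\begin{prop}\label{prop:small}
Fix $\phi$ and $l$. If $L_0>0$ is sufficiently small, then $12M_*^2>L_0$.
\end{prop}

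\begin{proof}
We work with the singular solution, and the constants in this proof do not depend on $L_0<1$. By Lemmas~\ref{lem:P} and \ref{lem:lyap}, $U_\chi\le C\Lambda+CZ\le C\Lambda-C\dot\cL$. Considering $v\ge\frac12$ and $0\le v\le\frac12$ separately, we also have $2v/(2+v)\ge\frac25+3\dot\cL$. Hence
\[
\dot\Phi\le-\tfrac25+C\Lambda-C\dot\cL .
\]
Integrate from $t'=\frac{l+2}2\log L_0$ to $t''=\frac12\log L_0$. The function $\Phi$ is bounded for $v\ge0$, and $\int_{t'}^{t''}\Lambda\,dt\le2^{l+1}$. Moreover
\[
\cL(t')\le\cL(-\infty)=-\tfrac13\log L_0,\qquad \cL(t'')\ge-\tfrac23y(t'')-\tfrac13\log L_0 .
\]
It follows that $y(t'')\ge c|\log L_0|-C$.

Suppose that $12M_*^2\le L_0$. For $t\ge t''$ we then have $A\ge\frac25$, while $\Pi\le8\pi r^2\rho=2\dot m/r$. Therefore
\[
y(t'')<\int_{t''}^\infty v\,dt\le\frac54\int_{t''}^\infty\Big(\frac{2m}r+\Pi\Big)dt\le\frac{5M_*}{\sqrt{L_0}}<2,
\]
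a contradiction for small $L_0$.
\end{proof}

\begin{prop}\label{prop:dense}
Fix $k$, $l$ and $L_0>0$. The functions $\phi_0$ for which $(M_*,E_*)\notin\cC$ are dense, in the $C^\infty$ topology, among the positive functions on $[0,1]$.
\end{prop}

\begin{proof}
Suppose that $(M_*,E_*)\in\cC$. In the variables $\xi^2$ and $e^{-2\chi}$, the integral in \eqref{eq:P} is a Riemann--Liouville integral of order $l+\frac52$ based at $1$. It is invertible on smooth functions on $(0,1]$ which vanish near $1$. Thus any $\pi_1\in C_c^\infty((0,\infty))$ is induced, on $\chi\le\max\chi_*+1$, by a smooth variation of $\phi$ which vanishes near $\eta=0$. Replacing $P$ by $P+s\pi_1$, for small $s$, does not change the singular solution near the centre. So $(M_*,E_*)$ is a $C^1$ function of $s$, and it suffices to find $\pi_1$ for which its derivative is transverse to $\cC$.

Use the variables $(\chi,A)$ of \eqref{eq:chiA}. Let $(\chi_1,A_1)$ be a non-zero solution of the linearised system along $\chi_*$ whose variation of $(M,E_0)$ is tangent to $\cC$. The vector field has divergence $-\dot\varpi/\varpi$, where $\varpi=re^{-y}A^{-1/2}$. By variation of constants, transversality is equivalent to the non-vanishing of
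\[
\int\varpi\Lambda\Big(\chi_1\,\pi_1'(\chi_*)-\Big(\chi_1+\frac{A_1}{2A}\Big)\pi_1(\chi_*)\Big)dt .
\]
Suppose that this integral vanishes for every $\pi_1$. All small $\eta>0$ are regular values of $\chi_*$, and integration by parts gives
\begin{equation}\label{eq:branches}
\sum_{t:\,\chi_*(t)=\eta}\frac1{|\dot\chi_*|}\left[\frac d{dt}\Big(\frac{\varpi\Lambda\chi_1}{\dot\chi_*}\Big)+\varpi\Lambda\Big(\chi_1+\frac{A_1}{2A}\Big)\right]=0 .
\end{equation}
One term comes from the branch on which $t\to-\infty$. The others come from the finitely many zeros of $\chi_*$. By Lemma~\ref{lem:zeros}, $|\dot\chi_*|\ge c\eta^{2/3}$ at those points, so their contribution is $O(\eta^{-2})$.

Apply Proposition~\ref{prop:passage}(ii) to solutions arbitrarily close to $\chi_*$ and pass to the limit. This shows that $\chi_1$ has a zero in every sufficiently negative interval of length one. At these zeros, \eqref{eq:Iasymp} and \eqref{eq:Q} give $e^{2t}a^{1/2}\dot\chi_1^2\asymp1$, so $|\dot\chi_1|\to\infty$. There we also have $|A_1|\asymp|\dot\chi_1|$, $\varpi\Lambda\asymp1$ and $\dot\chi_*\asymp\eta$. The central term in \eqref{eq:branches} therefore has size comparable to $|\dot\chi_1|\eta^{-2}$. The other terms cannot cancel it, which is a contradiction.
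\end{proof}

Combining the three propositions with Theorems~\ref{thm:spiral} and \ref{thm:zero}, we arrive at our main statement about the radius.

\begin{thm}\label{thm:radius}
For every ansatz \eqref{eq:ansatz}, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The curve $(R,M)$ spirals into the radius and mass of the singular solution. Its amplitude and phase are as in Theorem~\ref{thm:spiral} if $L_0>0$, and as in Theorem~\ref{thm:zero} if $L_0=0$.
\item[(ii)] The radius $R$ is discontinuous at arbitrarily large values of $\kappa$.
\end{enumerate}
For fixed $\phi$ and $l$, alternative \textup{(i)} holds for all sufficiently small $L_0\ge0$. For fixed $k$, $l$ and $L_0$, it holds for a $C^\infty$-dense set of positive functions $\phi_0$.
\end{thm}

\begin{thebibliography}{HLR21}

\bibitem[And07]{A07} H. Andr\'easson, \emph{On static shells and the Buchdahl inequality for the spherically symmetric Einstein--Vlasov system}, Comm. Math. Phys. \textbf{274} (2007), 409--425.

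\bibitem[And11]{A11} H. Andr\'easson, \emph{The Einstein--Vlasov system/kinetic theory}, Living Rev. Relativ. \textbf{14} (2011), 4.

\bibitem[And21]{A21} H. Andr\'easson, \emph{Existence of steady states of the massless Einstein--Vlasov system surrounding a Schwarzschild black hole}, Ann. Henri Poincar\'e \textbf{22} (2021), 4271--4297.

\bibitem[AR07]{AR} H. Andr\'easson and G. Rein, \emph{On the steady states of the spherically symmetric Einstein--Vlasov system}, Classical Quantum Gravity \textbf{24} (2007), 1809--1832.

\bibitem[Arn89]{Arn} V. I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem[Ein39]{E39} A. Einstein, \emph{On a stationary system with spherical symmetry consisting of many gravitating masses}, Ann. of Math. \textbf{40} (1939), 922--936.

\bibitem[FHU07]{FHU} M. Fj\"allborg, J. M. Heinzle and C. Uggla, \emph{Self-gravitating stationary spherically symmetric systems in relativistic galactic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 731--752.

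\bibitem[HL21]{HL} M. Had\v zi\'c and Z. Lin, \emph{Turning point principle for relativistic stars}, Comm. Math. Phys. \textbf{387} (2021), 729--759.

\bibitem[HLR21]{HLR} M. Had\v zi\'c, Z. Lin and G. Rein, \emph{Stability and instability of self-gravitating relativistic matter distributions}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 1--89.

\bibitem[HRU03]{HRU} J. M. Heinzle, N. R\"ohr and C. Uggla, \emph{Dynamical systems approach to relativistic spherically symmetric static perfect fluid models}, Classical Quantum Gravity \textbf{20} (2003), 4567--4586.

\bibitem[KS08]{KS} P. Karageorgis and J. G. Stalker, \emph{Sharp bounds on $2m/r$ for static spherical objects}, Classical Quantum Gravity \textbf{25} (2008), 195021.

\bibitem[Mak00]{M00} T. Makino, \emph{On the spiral structure of the $(R,M)$-diagram for a stellar model of the Tolman--Oppenheimer--Volkoff equation}, Funkcial. Ekvac. \textbf{43} (2000), 471--489.

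\bibitem[RR13]{RR13} T. Ramming and G. Rein, \emph{Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case---a simple proof for finite extension}, SIAM J. Math. Anal. \textbf{45} (2013), 900--914.

\bibitem[RR17]{RR17} T. Ramming and G. Rein, \emph{Mass-radius spirals for steady state families of the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 1127--1159.

\bibitem[Rei94]{R94} G. Rein, \emph{Static solutions of the spherically symmetric Vlasov--Einstein system}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 559--570.

\bibitem[Rei99]{R99} G. Rein, \emph{Static shells for the Vlasov--Poisson and Vlasov--Einstein systems}, Indiana Univ. Math. J. \textbf{48} (1999), 335--346.

\end{thebibliography}
\end{document}
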